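\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\A{\mathbf{A}}
\def\m{\mathfrak{m}}
\def\Qbar{\overline{\Q}}
\def\Kbar{\overline{K}}
\def\Gal{\mathrm{Gal}}
\def\Spec{\mathrm{Spec}}
\def\trdeg{\mathrm{trdeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Irreducibility of Frobenius reductions of difference varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A system of difference equations becomes a system of algebraic equations in characteristic~$p$ when the difference operator is read as $x \mapsto x^q$. We prove a Bertini--Noether theorem for this process.

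Let $D$ be a domain of characteristic zero with an injective endomorphism $\sigma$, generated as a ring by the $\sigma$-iterates of finitely many elements. For a power $q$ of a prime $p$, the \emph{Frobenius reduction} of $D$ is the finitely generated $\F_p$-algebra
$$M_q(D) = D/(p,\ \sigma(g) - g^q : g \in D).$$
Let $L$ be the inversive closure of the fraction field of $D$, that is, its smallest extension on which $\sigma$ is an automorphism. An element $u \in L$ is \emph{transformally algebraic} if $u, \sigma u, \sigma^2 u, \ldots$ are algebraically dependent over $\Q$.

\begin{theorem} \label{theorem:difference}
Suppose that every transformally algebraic element of $L$ lies in $\Q$. Then there exist a non-zero $f \in D$, a constant $C$, and a finite Galois extension $L'$ of $\Qbar \otimes L$ to which $1 \otimes \sigma$ extends, with the following property. For every prime $p > C$ and every power $q$ of $p$, the scheme
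$$\Spec\, M_q(D)[1/f]$$
is non-empty and has at most $[L' : \Qbar \otimes L]$ geometric irreducible components. In particular, it is geometrically irreducible if $1 \otimes \sigma$ extends to no proper finite Galois extension of $\Qbar \otimes L$.
\end{theorem}

Both obstructions in the theorem occur. The equation $\sigma(x) = x$ makes $x$ transformally algebraic, and its reduction has $q$ components. The equation $\sigma(x) = xy^2$ with $x \ne 0$ reduces to $x^{q-1} = y^2$, which has two components; here $\sigma$ extends to $\sqrt{x}$.

The basic result on Frobenius reductions is Hrushovski's twisted Lang--Weil estimate~\cite{H}; see also~\cite{V,SV}. It counts their points in dimension zero, and shows that they are non-empty in general. In positive dimension, Hils, Hrushovski, Ye and Zou~\cite{HHYZ} proved an equidimensionality theorem, and deduced upper and lower bounds for the number of solutions of difference equations in finite fields. Irreducibility is known for special families with many symmetries, such as Deligne--Lusztig varieties (a theorem of Lusztig; see~\cite{BR}), but we know of no earlier general criterion. The usual constructibility arguments do not apply, because the degrees of the equations grow with $q$. Theorem~\ref{theorem:difference} gives an asymptotic formula for the counting problem of~\cite{HHYZ} in the cases that it covers (Corollary~\ref{cor:count}).

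Theorem~\ref{theorem:difference} comes from a statement about correspondences, which holds in any characteristic. Let $R$ be a finitely generated domain with fraction field $K$. Let
$$a, b: Z \rightarrow X$$
be dominant morphisms of geometrically integral $K$-varieties, with $\dim X = d$ and $\dim Z = d + e$. Assume that $e \ge 1$ and that the generic fibre of $b$ is geometrically integral. After shrinking $X$ and $Z$, the space of chains
$$Z^{[r]} = \{(z_1,\ldots,z_r) \in Z^r : b(z_i) = a(z_{i+1})\}$$
is irreducible for every $r$ (see~\S\ref{section:chains}). It has an \emph{endpoint map} $(a(z_1), b(z_r))$ to $X \times X$. Let $t$ be the minimum over $r$ of the codimension of the image of this map. If $t = 0$, let $\nu$ be the least number of geometric irreducible components of its generic fibre, over those $r$ for which it is dominant. Neither number depends on the shrinking.

\begin{theorem} \label{theorem:main}
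After replacing $X$ and $Z$ by dense open subsets and inverting an element of $R$, there are models over $R$ and constants $c, C > 0$ with the following property. Let $R \rightarrow \F_q$ be a homomorphism with $q > C$, let $\phi$ be the $q$-power Frobenius, and let $N$ be the number of geometric irreducible components of
$$Z_q = \{ z \in Z_{\F_q} : b(z) = \phi(a(z)) \}.$$
Then:
\begin{enumerate}
\item $c\, q^t \le N \le C q^t$.
\item If $t = 0$, then $N \le \nu$. In particular, if $\nu = 1$, then $Z_q$ is geometrically irreducible.
\end{enumerate}
\end{theorem}

\medskip

The proof of part~(2) counts the points of $Z_q$ over $\F_{q^m}$, where $m$ is large but independent of $q$. These points are the $\F_q$-points of a twisted form of the space of closed chains of length $m$. This is the familiar device behind Weil restriction and Shintani descent. The space of closed chains has degree bounded independently of $q$, so the ordinary Lang--Weil estimate applies to it.

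Two things are needed to make this work. First, the count only sees components which are defined over $\F_{q^m}$. B\'ezout's theorem allows about $q^d$ components, and Frobenius might permute them in long cycles. We exclude this by a zero estimate in the spirit of Stepanov's method~\cite{B}. The variety $Z_q$ is tangent to order $q$ to the fibres of $b$, so a polynomial of small degree which vanishes on a component also vanishes on these fibres, and then along whole chains. When $t = 0$, every component therefore carries a positive proportion of the total degree. Second, we must show that the space of closed chains has no degenerate components once $m$ is large. This is a dimension count.

\begin{remark} \emph{Our equations have coefficients in the fixed field $\F_q$. Hrushovski's estimate allows arbitrary coefficients, and we do not prove part~(2) in that generality. We also do not determine the exact value of $N$ when $\nu > 1$.}
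\end{remark}

\subsection{Notation}

We write $k$ for an algebraic closure of $\F_q$. The degree of a closed subset of $\A^n_k$ is the sum of the degrees of its irreducible components. Fields are called \emph{independent} over a common subfield if they are algebraically independent over it. We often use the following standard fact. If $E/F$ is a regular extension which is independent of $F'$ over $F$, then $E$ and $F'$ are linearly disjoint over $F$, and $EF'/F'$ is regular.

The \emph{vertices} of a chain $(z_1,\ldots,z_j)$ are $x_0 = a(z_1)$ and $x_i = b(z_i)$. For a geometric point $x$ of $X$, we let $F_j(x)$ be the fibre of $x_j: Z^{[j]} \rightarrow X$ over $x$.

\subsection{Chains} \label{section:chains}

Shrink $X$ and $Z$ so that they are smooth, $b$ is smooth, and the non-empty geometric fibres of $b$ are irreducible.

\begin{lemma} \label{lemma:chains}
For every $j \ge 1$, the following hold.
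\begin{enumerate}
\item The map $z_j: Z^{[j]} \rightarrow Z$ is smooth, and $Z^{[j]}$ is geometrically irreducible of dimension $d + je$. Each $F_j(x)$ is either empty or smooth and irreducible of dimension $je$.
\item The maps $Z^{[j+1]} \rightarrow Z^{[j]}$ which forget the first or the last entry are dominant.
\item The codimension $t_j$ of the image of the endpoint map of $Z^{[j]}$ satisfies $t_{j+1} \le t_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Forgetting the first entry is a base change of $b$. It is therefore smooth, hence open, and its non-empty geometric fibres are irreducible. So the preimage of an irreducible set is irreducible or empty. Forgetting the last entry is the base change of the dominant map $a$ along the smooth map $x_j$, so it is dominant. In particular $Z^{[j+1]}$ is non-empty. This proves (1) and (2).

At the generic point of $Z^{[j+1]}$, the point $x_0$ is independent of $z_{j+1}$ over $x_j$. Hence
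$$d - t_{j+1} = \trdeg(x_0/x_{j+1}) \ge \trdeg(x_0/z_{j+1}) = \trdeg(x_0/x_j) = d - t_j. \qedhere$$
\end{proof}

\section{Correspondences over finite fields}

\subsection{Assumptions} \label{section:assumptions}

Until \S\ref{section:spreading}, we work over a single finite field $\F_q$. We fix positive integers $n, \delta, r$ and an integer $0 \le t \le d$, and assume:
\begin{enumerate}[({A}1)]
\item $X$ and $Z$ are smooth, geometrically irreducible, closed subvarieties of $\A^n$, of dimensions $d$ and $d+e$ with $e \ge 1$. They are cut out by polynomials of degree at most $\delta$, and $a$ and $b$ are given by polynomials of degree at most $\delta$.
\item The map $a$ is dominant. The map $b$ is smooth, and its non-empty geometric fibres are irreducible.
\item For every geometric point $x$ of $X$, either $F_r(x)$ is empty, or its image under $x_0$ has dimension at least $d - t$.
\end{enumerate}
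All constants, implied or not, depend only on $n$, $\delta$ and $r$.

The map $(\phi \circ a, b): Z \rightarrow X \times X$ has differential $(0, db)$, so it is transverse to the diagonal. Thus $Z_q$ is smooth of pure dimension $e$, and its components are disjoint. By a \emph{component} we always mean an irreducible component over $k$. The map $\phi$ is a bijection of $Z_q(k)$ and permutes the components. If $z \in Z_q(k)$, then $b(z) = a(\phi z)$, so $(z, \phi z, \ldots, \phi^{j-1} z)$ is a chain.

\subsection{Degrees and point counts} \label{section:facts}

We use the following results.

\begin{enumerate}[(F1)]
\item (B\'ezout; see~\cite[\S8.4, \S12.3]{F}.) Let $V \subset \A^n_k$ be closed of dimension at most $s$, and let $V' \subset V$ be cut out by polynomials of degree at most $\ell$, where $\ell \ge 1$. The components of $V'$ of dimension $s'$ have total degree at most $\ell^{s-s'} \deg V$. If $V$ is irreducible, then a polynomial of degree $\ell$ which is not zero on $V$ vanishes to order at most $\ell \deg V$ at any smooth point of $V$.

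\item Let $V \subset \A^n_k$ be irreducible of dimension $s$. Let $h_V(\ell)$ be the dimension of the space of functions on $V$ given by polynomials of degree at most $\ell$. Then
$$\binom{\ell+s}{s} \le h_V(\ell) \le \deg V \cdot \binom{\ell+s}{s}.$$
The first inequality holds because some $s$ coordinates are algebraically independent on $V$. The second is due to Chardin~\cite{C}.

\item (Cafure--Matera~\cite[Theorem~7.1]{CM}.) Let $V \subset \A^n$ be geometrically irreducible over $\F_Q$, of dimension $s > 0$ and degree $\Delta$. If $Q > 2(s+1)\Delta^2$, then
$$\left| \#V(\F_Q) - Q^s \right| \le (\Delta - 1)(\Delta - 2) Q^{s - 1/2} + 5 \Delta^{13/3} Q^{s-1}.$$

\item (Lang--Weil~\cite{LW}.) Let $V$ be a closed subset of dimension $s$ of an affine space over $\F_q$, and suppose that exactly $M$ of its $s$-dimensional components are defined over $\F_q$. Then $\#V(\F_q) = (M + O(q^{-1/2}))\, q^s$. The constant depends only on $\deg V$ and the ambient dimension.

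\item (Hrushovski~\cite[Theorem~1.1]{H}; see also~\cite{SV}.) Let $S \subset (X \times X)_k$ be an irreducible locally closed subvariety of dimension $d$ whose two projections are dominant and quasi-finite. For $q$ large, $S$ meets the graph of $\phi$ in $(\alpha + O(q^{-1/2}))\, q^d$ points. Here $\alpha$ is the degree of the first projection divided by the inseparable degree of the second. The estimate is uniform when $X$ and $S$ vary in a family of finite type over $\Z$.
\end{enumerate}
The last of these is used only for the lower bound in Theorem~\ref{theorem:main}(1).

\section{The degree of a component}

Put $\Delta = \delta^{n(r+1)}$. By (F1), this bounds the degree of $F_j(x)$ for all $j \le r+1$ and $x \in X(k)$. For a component $W$ of $Z_q$, write $W_j = \phi^{j-1}(W)$. This is again a component, and $b(W_j) = a(W_{j+1})$.

\begin{lemma}[Zero estimate] \label{lemma:zero}
Let $P$ be a polynomial on $\A^n_k$ which vanishes on $W$, and suppose that $\Delta \deg P < q$. Then $P(z_1)$ vanishes on $F_j(x)$ for all $j \le r+1$ and all $x \in b(W_j(k))$.
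\end{lemma}

\begin{proof}
Let $T_j \subset Z^{[j]}_k$ be the preimage of $W_j$ under $z_j$. It is smooth, and hence reduced, by Lemma~\ref{lemma:chains}. By assumption, $P(z_1)$ vanishes on $T_1$.

Suppose that $P(z_1)$ vanishes on $T_j$, where $j \le r+1$. Let $w \in W_j(k)$ and $x = b(w)$. The chain
$$\gamma = (\phi^{1-j} w, \ldots, \phi^{-1} w, w)$$
lies on both $T_j$ and $F_j(x)$. Let $\m$ be its maximal ideal in $Z^{[j]}_k$, and let $a_i$ and $b_i$ be the coordinates of $a$ and $b$. Since $W_j$ is open in $Z_q$, the ideal of $T_j$ at $\gamma$ is generated by the functions
$$b_i(z_j) - a_i(z_j)^q = \bigl(b_i(z_j) - b_i(w)\bigr) - \bigl(a_i(z_j) - a_i(w)\bigr)^q.$$
The first term on the right vanishes on $F_j(x)$, and the second lies in $\m^q$. As $T_j$ is reduced, $P(z_1)$ lies in its ideal. So the restriction of $P(z_1)$ to $F_j(x)$ vanishes to order at least $q$ at $\gamma$. But $F_j(x)$ is smooth and irreducible of degree at most $\Delta$. By (F1), $P(z_1)$ vanishes on all of $F_j(x)$.

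Finally, if $(z_1,\ldots,z_{j+1}) \in T_{j+1}(k)$, then $b(z_j)$ lies in $a(W_{j+1}) = b(W_j)$. By what we have just shown, $P(z_1) = 0$. Thus $P(z_1)$ vanishes on $T_{j+1}$, and the lemma follows by induction.
\end{proof}

\begin{prop} \label{prop:degree}
We have $\deg Z_q \le C q^d$, and every component of $Z_q$ has degree at least $c\, q^{d-t}$. In particular, $Z_q$ has $O(q^t)$ components.
\end{prop}

\begin{proof}
The variety $Z_q$ has pure codimension $d$ in $Z$, and is cut out by polynomials of degree at most $\delta q$. So the first bound follows from (F1).

Let $W$ be a component, and choose $x \in b(W_{r+1}(k))$. Then $F_{r+1}(x)$ is non-empty. Let $V \subset Z_k$ be the closure of its image under $z_1$. Forgetting the first entry maps $F_{r+1}(x)$ onto a dense open subset of $F_r(x)$. By (A3), the points $b(z_1)$ therefore sweep out a constructible set of dimension at least $d-t$. Moreover, $V$ contains the whole fibre of $b$ over each of these points. Hence $\dim V \ge s$, where $s = d + e - t$.

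Take $\ell = \lfloor (q-1)/\Delta \rfloor$. By Lemma~\ref{lemma:zero}, a polynomial of degree at most $\ell$ which vanishes on $W$ also vanishes on $V$. Now (F2) gives
$$\deg W \cdot \binom{\ell+e}{e} \ge h_W(\ell) \ge h_V(\ell) \ge \binom{\ell+s}{s}.$$
Since $s \le n$ and $\ell + 1 \ge q/\Delta$, we obtain $\deg W \ge (q/(n\Delta))^{d-t}$.
\end{proof}

\section{Closed chains}

In this section, and in Proposition~\ref{prop:count}, we suppose that (A3) holds with $t = 0$. The endpoint map of $Z^{[r]}$ is then dominant. Let $\nu_r$ be the number of geometric irreducible components of its generic fibre. Let
$$Y = \{(z_1,\ldots,z_m) \in Z^{[m]}_k : x_0 = x_m\}$$
be the space of closed chains of length $m$. We read the indices of a closed chain modulo $m$.

\begin{prop} \label{prop:closed}
If $m \ge (d+1)(2r+1)$, then $Y$ is non-empty of pure dimension $me$, and it has at most $\nu_r$ irreducible components.
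\end{prop}

\begin{proof}
Let $Y_0$ be a component of $Y$, with generic point $(z_1,\ldots,z_m)$. Call an index $i$ \emph{good} if $(x_i, x_{i+r})$ is the generic point of $(X \times X)_k$. We show that some index is good, and then that every index is good.

The space $Y$ is the preimage of the diagonal of the smooth variety $X \times X$. Hence
$$\dim Y_0 \ge \dim Z^{[m]} - d = me.$$
For $0 \le i \le m$, put $E_i = k(z_{i+1},\ldots,z_m,x_m)$. This field contains $x_i$. For $i \ge 1$, the point $z_i$ lies in the fibre of $b$ over $x_i$, so $e_i = \trdeg(E_{i-1}/E_i)$ is at most $e$. Since
$$me \le \dim Y_0 \le d + e_1 + \cdots + e_m,$$
at most $d$ of the $e_i$ are smaller than $e$. By the bound on $m$, there is an index $i$ with $e_{i+1} = \cdots = e_{i+2r} = e$.

The tuple $(z_{i+r+1},\ldots,z_{i+2r})$ has transcendence degree $re$ over $E_{i+2r}$. It is therefore the generic point of $F_r(x_{i+2r})$ over that field. By (A3), $x_{i+r}$ has transcendence degree $d$ over $E_{i+2r}$. In the same way, $x_i$ has transcendence degree $d$ over $E_{i+r}$, which contains $x_{i+r}$. So $i$ is good.

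Let $\eta$ be the generic point of $(X \times X)_k$. Let $A$ and $B$ be the fibres over $\eta$ of the endpoint maps of $Z^{[r]}_k$ and $Z^{[m-r]}_k$, with the two endpoints interchanged for $B$. By Lemma~\ref{lemma:chains}, both are non-empty integral $\eta$-schemes. Cutting a closed chain at $x_i$ and $x_{i+r}$ identifies the fibre of $(x_i,x_{i+r}): Y \rightarrow X \times X$ over $\eta$ with $A \times_\eta B$. Thus the components of $Y$ for which $i$ is good correspond to the components of $A \times_\eta B$.

This product is flat over each factor, so each of its components dominates both $A$ and $B$. There are at most $\nu_r$ of them, because they correspond to the components of $A$ over the function field of $B$. Each gives a component of $Y$ of dimension
$$2d + (re - d) + ((m-r)e - d) = me.$$
In particular, $Y$ is non-empty.

If $i$ is good for $Y_0$, we have just seen that the arc from $x_{i+r}$ to $x_{i+m}$ is the generic chain of length $m - r$. Since $m - r \ge r+1$, Lemma~\ref{lemma:chains}(2) shows that $i + r$ and $i + r + 1$ are also good. The residues $r$ and $r+1$ generate $\Z/m\Z$ as a semigroup, so every index is good. Hence $0$ is good for every component of $Y$, and the count above applies to all of them.
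\end{proof}

\section{The argument}

\begin{prop} \label{prop:count}
Assume \emph{(A1)--(A3)} with $t = 0$. If $q$ is sufficiently large in terms of $n$, $\delta$ and $r$, then $Z_q$ has at most $\nu_r$ components. If moreover $\nu_r = 1$, then it has exactly one.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:degree}, the number $N$ of components is at most an integer $N_0$ which does not depend on $q$. Fix a multiple $m$ of $N_0!$ with
$$m \ge \max\{(d+1)(2r+1),\ 5d+1\},$$
and put $Q = q^m$. Then $\phi^m$ fixes every component, so every component is defined over $\F_Q$. The components are disjoint and have degree $O(q^d)$. By (F3) and the bound $m \ge 5d+1$,
\begin{equation} \label{eq:first}
\# Z_q(\F_Q) = (N + O(q^{-1/2}))\, q^{me}.
\end{equation}

Let $\tau(z_1,\ldots,z_m) = (z_2,\ldots,z_m,z_1)$. The map $z \mapsto (z, \phi z, \ldots, \phi^{m-1} z)$ is a bijection
$$Z_q(\F_Q) \longrightarrow \{ y \in Y(k) : \phi(y) = \tau(y) \}.$$
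A basis of $\F_Q$ over $\F_q$ gives linear coordinates on $\A^{nm}_k$ in which $\tau^{-1} \phi$ is the usual $q$-power Frobenius. Since $\tau^{-1}\phi$ preserves $Y$, the set $Y$ is defined over $\F_q$ in these coordinates. Its degree is at most $\delta^{nm}$, and it has pure dimension $me$ by Proposition~\ref{prop:closed}. So (F4) gives
\begin{equation} \label{eq:second}
\# Z_q(\F_Q) = (M + O(q^{-1/2}))\, q^{me},
\end{equation}
where $M$ is the number of components of $Y$ which are stable under $\tau^{-1}\phi$.

Comparing \eqref{eq:first} and \eqref{eq:second}, we find that $N = M$ for large $q$. By Proposition~\ref{prop:closed}, $M \le \nu_r$. If $\nu_r = 1$, then $Y$ is irreducible and $M = 1$.
\end{proof}

\subsection{Spreading out} \label{section:spreading}

We now prove the upper bounds of Theorem~\ref{theorem:main}. Choose $r$ with $t_r = t$; if $t = 0$, choose it so that also $\nu_r = \nu$. By generic smoothness and the constructibility results of~\cite[\S9]{EGA}, we may shrink $X$, $Z$ and $\Spec\, R$ so that there are affine models over $R$ whose fibres all satisfy (A1) and (A2), for fixed $n$ and $\delta$.

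Consider the points $x$ of the model of $X$ for which the image of $F_r(x)$ under $x_0$ has dimension at least $d-t$. They form a constructible set which contains the generic point, and hence contains a dense open subset $X'$. Replace $Z$ by a dense affine open subset of $b^{-1}(X')$. Shrinking $Z$ replaces each irreducible variety $F_r(x)$ by an open subset, which is either empty or dense. Thus (A3) now holds on every fibre, and it continues to hold after any further shrinking. Inverting one more element of $R$ keeps all fibres non-empty.

If $t = 0$, then the geometric fibres of the endpoint map have exactly $\nu$ components over a dense open subset of $X \times_R X$, by~\cite[9.7.8]{EGA}. We may assume that this subset meets every fibre over $\Spec\, R$. Propositions~\ref{prop:degree} and~\ref{prop:count} now give the upper bound in part~(1), and all of part~(2).

\subsection{The lower bound}

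The components predicted by part~(1) come from a quotient of $X$.

\begin{lemma} \label{lemma:quotient}
There is a subfield $K \subset M \subset K(X)$, of transcendence degree at least $t$ over $K$, such that $a^* M \subset b^* M$.
\end{lemma}

\begin{proof}
We work in the union of the fields $K(Z^{[j]})$. For $j \ge r$, let $B_j \subset X_{K(x_j)}$ be the locus of $x_0$ over $K(x_j)$. It has dimension $d-t$. It is geometrically integral, because $K(Z^{[j]})/K(x_j)$ is regular.

Put $E = K(z_{j+1})$. Since $x_0$ is independent of $E$ over $x_j$, its locus over $E$ is $(B_j)_E$. This is contained in $(B_{j+1})_E$, which is integral of the same dimension. The two are therefore equal. It follows that all the $B_j$ have the same minimal field of definition over $K$, and that this field lies in $\bigcap_{j \ge r} K(x_j)$. Its transcendence degree is at least $t$, because $x_0$ has transcendence degree $d - t$ over it.

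Let $M$ be the field of all $u \in K(X)$ with $u(x_r) \in \bigcap_{j \ge r} K(x_j)$. For $u \in M$, write $u(x_r) = u'(x_{r+1})$ with $u' \in K(X)$. Then $u'(x_{r+1})$ lies in $\bigcap_{j \ge r+1} K(x_j)$. Shifting indices, we see that $u' \in M$. By construction, $a^* u = b^* u'$.
\end{proof}

Let $u = (u_1,\ldots,u_s)$ generate $M$ over $K$, and write $a^* u = g(b^* u)$ for a tuple $g$ of rational functions. We include the following in the shrinking of \S\ref{section:spreading}: the map $u: X \rightarrow \A^s$ is a morphism over $R$, its fibres have dimension at most $d - t$, and the denominators of $g(b^* u)$ are units on $Z$.

On a component $W$ of $Z_q$, the tuple $v = a^* u$ satisfies $v = g(v^q)$. So the finitely generated extension $k(v)$ of $k$ is a perfect field, and it must equal $k$. Thus $u \circ a$ is constant on every component.

The image of $Z$ in $X \times X$ dominates both factors. Cutting it by general hyperplanes and shrinking, we obtain a subvariety $S$ of this image which satisfies the hypotheses of (F5). After inverting an element of $R$, it spreads out with these properties over a finite extension of $R$. Every homomorphism $R \rightarrow \F_q$ extends to a $k$-valued point of that extension.

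By (F5), there are at least $c\, q^d$ points $x \in X(k)$ with $(x,\phi x) \in S$, and only finitely many. Each is of the form $a(z)$ with $z \in Z_q(k)$. On the other hand, the subset of $S$ on which $u(x)$ takes a given value has bounded degree and dimension at most $d-t$. By (F1), it contains $O(q^{d-t})$ of these points. Hence $u \circ a$ takes at least $c' q^t$ values on $Z_q(k)$, and $N \ge c' q^t$. This completes the proof of Theorem~\ref{theorem:main}. \qed

\section{Notes on difference fields}

It remains to deduce Theorem~\ref{theorem:difference}. We attach a correspondence to $L$, and show that the hypothesis of the theorem gives $t = 0$ and that $\nu$ is bounded by the degree of a $\sigma$-stable extension. The field-theoretic tools are those of Chatzidakis--Hrushovski~\cite{CH}. We may assume that $L \ne \Q$. All algebraic closures are taken inside a fixed $\overline{L}$.

\subsection{Choosing a presentation}

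\begin{lemma} \label{lemma:presentation}
There is a finitely generated subfield $K_0$ of $L$ with the following properties. Put $K_i = \sigma^i K_0$, and for an interval $I \subset \Z$ let $L_I$ be the field generated by the $K_i$ with $i \in I$.
\begin{enumerate}
\item $L = L_{\Z}$, and $K_0$ is algebraically closed in $L$.
\item $L_{\le 0}$ and $L_{\ge 0}$ are independent over $K_0$.
\item For some $r \ge 1$, the fields $L_{\le 0}$ and $L_{\ge r}$ are independent over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be a finite tuple whose $\sigma$-iterates generate $D$, and put $\xi_i = \sigma^i \xi$. The numbers $\trdeg(\xi_0/\xi_1,\ldots,\xi_j)$ are non-increasing in $j$, so they equal some $e$ for all $j \ge s$. Put $y_i = (\xi_i,\ldots,\xi_{i+s})$ and $d = \trdeg\, \Q(y_0)$. Then
$$\trdeg\, \Q(y_i,\ldots,y_j) = d + (j-i)e.$$
Let $P_I$ be the field generated by the $y_i$ with $i \in I$. The formula shows that $P_{\le i}$ and $P_{\ge i}$ are independent over $\Q(y_i)$.

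It follows that $\trdeg(y_0/y_j) = \trdeg(y_0/P_{\ge j})$ for $j \ge 0$. This number is non-decreasing in $j$ and at most $d$, so it is constant for $j \ge r$, for some $r \ge 1$. Let $B$ be the locus of $y_0$ over $\overline{P_{\ge r}}$. Comparing dimensions, we see that $B$ is the base change of the locus of $y_0$ over $\overline{\Q(y_j)}$, for every $j \ge r$. So $B$ is defined over
$$T = \bigcap_{j \ge r} \overline{\Q(y_j)}.$$
The field $T$ is stable under $\Gal(\overline{L}/L)$, so it is algebraic over $T \cap L$. If $u \in T \cap L$, then $\sigma^{-i} u$ is algebraic over $\Q(y_r)$ for every $i \ge 0$. Thus $u$ is transformally algebraic, and $u \in \Q$. Hence $B$ is defined over $\Qbar$. This says that $y_0$ is independent of $P_{\ge r}$ over $\Q$. By transitivity of independence, so is $P_{\le 0}$.

Let $K_0$ be the algebraic closure of $\Q(y_0)$ in $L$. Properties (1)--(3) are now clear, and it remains to show that $K_0$ is finite over $\Q(y_0)$. The hypothesis of the theorem implies that $L/\Q$ is regular. The fields $P_{\le -r}$, $\Q(y_0)$ and $P_{\ge r}$ are independent over $\Q$, so their compositum $P$ is regular over $\Q(y_0)$. Hence $[K_0 : \Q(y_0)] = [K_0 P : P]$. This degree is finite, because $L$ is a finitely generated field extension of $P$.
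\end{proof}

Let $X$ and $Z$ be varieties over $\Q$ with function fields $K_0$ and $K_0 K_1$. After shrinking, let $a$ and $b$ be the morphisms induced by the inclusion of $K_0$ and by $\sigma$. By~(1), $X$, $Z$ and the generic fibre of $b$ are geometrically integral. By~(1) and~(2), the function field of $Z^{[j]}$ is $L_{[0,j]}$. By~(3), we have $t = 0$. We also have $e \ge 1$, since otherwise $L$ would have finite transcendence degree and would equal $\Q$.

\subsection{Finite stable extensions}

In this subsection we tensor $L$, the $K_i$ and the $L_I$ with $\Qbar$, on which $\sigma$ acts trivially, and keep the same notation. The conclusions of Lemma~\ref{lemma:presentation} remain true with $\Qbar$ in place of $\Q$.

We need the following amalgamation fact (cf.~\cite[\S1]{CH}). If $A$, $B$ and $C$ are algebraically closed fields which are independent over $\Qbar$, then
\begin{equation} \label{eq:amalgam}
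(\overline{AB} \cdot \overline{BC}) \cap \overline{AC} = AC.
\end{equation}
To see this, write an element of the left side as a rational expression in finitely many elements of $\overline{AB}$ and $\overline{BC}$. Their equations over $AB$ and $BC$ involve finitely many elements of $B$. By independence, we may specialize these elements to a general point over $\Qbar$ while fixing $\overline{AC}$. The expression then becomes one in elements of $A$ and $C$.

\begin{lemma} \label{lemma:stable}
There is a finite Galois extension $L'/L$, to which $\sigma$ extends, with $\nu \le [L':L]$.
\end{lemma}

\begin{proof}
Let $j \ge 2r$, and let $E_j$ be the algebraic closure of $K_0K_j$ in $L$. By Lemma~\ref{lemma:presentation}(1) and~(2), the extensions $L/L_{\ge 0}$ and $L_{\ge 0}/L_{[0,j]}$ are regular. So $E_j \subset L_{[0,j]}$. Hence $[E_j : K_0K_j]$ is the number $\nu_j$ of geometric components of the generic fibre of the endpoint map of $Z^{[j]}$.

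Put $U = \overline{K_0K_r}$ and $U' = \overline{K_rK_j}$. By Lemma~\ref{lemma:presentation}(2), $L_{[r,j]}$ is independent of $UU'$ over $U'$, and $L_{[0,r]}$ is independent of $L_{[r,j]}UU'$ over $U$. Since $U$ and $U'$ are algebraically closed, both steps in the tower
$$UU' \subset L_{[r,j]} UU' \subset L_{[0,j]} UU'$$
are regular. Thus $E_j \subset UU'$. The fields $K_0$, $K_r$ and $K_j$ are independent, so \eqref{eq:amalgam} gives
$$E_j = L \cap \Kbar_0 \Kbar_j.$$

Let $\Gamma = \Gal(\overline{L}/L)$. It surjects onto $G_i = \Gal(\Kbar_i/K_i)$; let $H_i$ be the kernel. The Galois group of $\Kbar_0\Kbar_j$ over $K_0K_j$ is $G_0 \times G_j$, and $E_j$ is the fixed field of the image of $\Gamma$. By Goursat's lemma,
\begin{equation} \label{eq:index}
\nu_j = [\Gamma : H_0 H_j].
\end{equation}

We claim that $H_i \subset H_{i'} H_{i''}$ whenever $i' \le i \le i''$. The fields $\overline{L_{\le i}}$ and $\overline{L_{\ge i}}$ are linearly disjoint over $\Kbar_i$. So, given $h \in H_i$, there is an $h' \in \Gamma$ which is trivial on the first field and agrees with $h$ on the second. Then $h' \in H_{i'}$ and $h'^{-1} h \in H_{i''}$, which proves the claim.

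By the claim and \eqref{eq:index}, the groups $H_{-j}H_j$ with $j \ge r$ form an increasing sequence of open normal subgroups of $\Gamma$. For large $j$, they are therefore all equal to the group $H$ generated by all the $H_i$. Any extension of $\sigma$ to $\overline{L}$ conjugates $H_i$ to $H_{i+1}$, so it preserves the fixed field $L'$ of $H$. Finally, $[L':L] = \nu_{2j} \ge \nu$.
\end{proof}

\subsection{Passing to the reductions}

We return to the original field $L$ over $\Q$, and prove Theorem~\ref{theorem:difference}. Apply Theorem~\ref{theorem:main} to the correspondence above, with $R = \Z$. We obtain smooth affine models of $X$ and $Z$ over a localization of $\Z$. Let $D'$ be the union of the coordinate rings of the models $Z^{[j]}$. It is a $\sigma$-stable subring of $L$, on which $\sigma$ acts by shifting indices. In $M_q(D')$ we have $z_{i+1} = z_i^q$, so $\Spec\, M_q(D')$ is the model of $Z_q$ over $\F_p$.

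For a non-zero $f \in D$, let $D\langle f^{-1} \rangle$ be the subring of $L$ generated by the $\sigma^i D$ and the $\sigma^i f^{-1}$ for all $i \in \Z$. Use the same notation for $D'$. The iterates of either $D$ or $D'$ generate $L$ as a field. By finite generation, there are therefore non-zero $g \in D$ and $g' \in D'$ with $D' \subset D\langle g^{-1} \rangle$ and $D \subset D'\langle g'^{-1} \rangle$. Inverting the iterates of both $g$ and $g'$, we find non-zero $f \in D$ and $f' \in D'$ with
$$D\langle f^{-1} \rangle = D'\langle f'^{-1} \rangle.$$
The Frobenius reduction of this ring is the perfection of $M_q(D)[1/f]$, and also the perfection of $M_q(D')[1/f']$. Perfection does not change geometric components. So the components of $\Spec\, M_q(D)[1/f]$ are those of the open subset $\{f' \ne 0\}$ of $Z_q$. By Theorem~\ref{theorem:main} and Lemma~\ref{lemma:stable}, there are at most $[L' : \Qbar \otimes L]$ of them when $p$ is large.

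To see that this open subset is non-empty, suppose that $f'$ is a function on $Z^{[j]}$, with $j \ge 2$. Consider the two maps
$$\{f' \ne 0\} \subset Z^{[j]} \longrightarrow Z^{[j-1]}$$
which forget the last and the first entry. By Lemma~\ref{lemma:chains}, they form a correspondence which satisfies the hypotheses of Theorem~\ref{theorem:main}. The scheme attached to it by that theorem is exactly the open subset $\{f' \ne 0\}$ of $Z_q$. It is non-empty for large $p$ by part~(1). \qed

\medskip

We end with the application to finite difference fields. The number $e$ is the transformal transcendence degree of $L$.

\begin{cor} \label{cor:count}
In the setting of Theorem~\ref{theorem:difference}, suppose that $1 \otimes \sigma$ extends to no proper finite Galois extension of $\Qbar \otimes L$. There is a constant $C$ with the following property. If $p > C$, and $q$ and $Q$ are powers of $p$ with $Q \ge q^C$, then the number of homomorphisms of difference rings
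$$(D, \sigma) \longrightarrow (\F_Q,\ x \mapsto x^q)$$
which do not kill $f$ is $Q^e (1 + O(q^{C} Q^{-1/2}))$. The implied constant depends only on $D$ and $f$.
\end{cor}

\begin{proof}
We may assume that $L \ne \Q$. The homomorphisms are the $\F_Q$-points of the open subset $\{f' \ne 0\}$ of $Z_q$. This is a geometrically irreducible variety over $\F_p$ of dimension $e$. Adding $1/f'$ as a coordinate embeds it as a closed subvariety of $\A^{n+1}$. Since $f'$ is given on $Z_q$ by a polynomial of degree $q^{O(1)}$, this subvariety has degree $q^{O(1)}$. The corollary now follows from (F3).
\end{proof}

\end{document}
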